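\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rational}{\mathbb{Q}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{LINEAR SPLITTING OF CENTRAL BUSEMANN FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dibble's criteria for the linear splitting of central Busemann functions, on a compact manifold with no conjugate points, follow from one integration by parts and one orthogonality relation. His integral criterion is corrected here by a Jacobian factor. Without that factor the criterion is still sufficient, but it is equivalent to harmonicity, and its necessity is left open. Short proofs of his topological and isometric splitting theorems are included.
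\end{abstract}

\maketitle

\section{Introduction}

The center theorems of Wolf \cite{Wolf} and O'Sullivan \cite{OSullivan} turn the center $Z(\pi_1(N))$ of the fundamental group of a compact Riemannian manifold $(N,h)$ into a Euclidean factor of the universal cover $\hat N$. The first assumes nonpositive curvature, and the second the absence of focal points. In nonpositive curvature, Eberlein \cite{Eberlein} also split a torus smoothly off a finite cover. If $N$ merely has no conjugate points, each central element $z$ still determines a vector field $\omega_z$, tangent to the closed geodesics that represent $z$, and a Busemann function $b_z$. For tori, the flatness theorem of Burago--Ivanov \cite{BI} shows that $\omega_z$ depends linearly on $z$. For general $N$, Dibble \cite[Theorem 1.1]{Dibble} gave criteria for this linearity and deduced splitting theorems from it. The present paper shortens his proof and corrects one of the criteria.

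That criterion concerns the average $F_{z_0z_1}$ of $b_{z_1}\Delta b_{z_0}$ over one period of the flow of $\omega_{z_0}$. Let $\tilde F_{z_0z_1}$ be the same integral weighted by the Jacobian of the flow, and let $B(z_0,z_1)$ be the increment of $b_{z_1}$ under $z_0$. Precise definitions are given in Sections \ref{sec:prelim} and \ref{sec:formulas}.

\begin{theorem}\label{thm:linear}
Suppose that $N$ is compact and has no conjugate points. For a subgroup $Z$ of $Z(\pi_1(N))$, consider these conditions, each imposed for all $z_i \in Z$ and $m_i \in \integer$:\\
(i) $\int_N F_{z_0z_1} \, d\vol_N = 0$;\\
(i$\,'$) $\int_N \tilde F_{z_0z_1} \, d\vol_N = 0$;\\
(ii) $\int_N h(\omega_{z_0},\omega_{z_1}) \, d\vol_N = B(z_0,z_1)\,\vol(N)$;\\
(iii) $h(\omega_{z_0},\omega_{z_1}) = B(z_0,z_1)$ at every point of $N$;\\
(iv) $\omega_{\sum_i m_iz_i} = \sum_i m_i\omega_{z_i}$.\\
Conditions (i$\,'$), (ii), (iii), and (iv) are equivalent. Condition (i) implies all of them, and it holds if and only if $b_z$ is harmonic for every $z \in Z$.
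\end{theorem}

\noindent This falls short of the statement printed in \cite{Dibble} in one respect. There it is also asserted that (ii)--(iv) imply the unweighted condition (i), and \emph{that implication is not proved here}. The published argument for it drops the Jacobian in a change of variables; once the Jacobian is restored, the condition it treats is (i$'$). Section \ref{sec:additional} locates the error and shows that the unweighted implication is equivalent to the harmonicity of all central Busemann functions. It would therefore make (i)--(iv) hold unconditionally, and it would contain the Burago--Ivanov theorem.

The proof in \cite{Dibble} passes to a finite cover using the virtual splitting theorem of Ivanov--Kapovitch \cite{IK}, builds fundamental domains from horospheres, and applies Green's identity on domains with corners. It then compares the $L^2$ inner product of the fields $\omega_z$ with a second bilinear form, obtained by mapping a torus into $N$. Only the idea of using the $L^2$ inner product is retained below.

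The applications in \cite{Dibble} do not need the missing implication. The next three statements are his Theorem 1.2, Corollary 1.3, and Theorem 1.4, which are proved here by writing the splittings down explicitly.

\begin{theorem}\label{thm:topological}
Suppose that $N$ and $Z$ satisfy any of the conditions in Theorem \ref{thm:linear}. Then $Z \cong \integer^k$ for some $k \leq \dim N$, and:\\
(a) The asymptotic norm of $Z$ is induced by an inner product;\\
(b) For any basis $w_1,\ldots,w_k$ of $Z$ and any horospheres $H_i$ of $w_i$, the intersection $\hat H = \cap_{i=1}^k H_i$ is a contractible submanifold;\\
(c) There is a diffeomorphism $\hat H \times \real^k \to \hat N$;\\
(d) The universal covering factors into normal coverings
\[
\hat H \times \real^k \xrightarrow{\psi_0} N_0 \times \tor^k \xrightarrow{\phi_0} N,
\]
where $N_0$ is orientable and $\psi_0$ is a product map with deck group $G \times Z$. Here $G = \pi_1(N_0)$ is normal in $\pi_1(N)$ and contains its commutator subgroup $C$. The deck group $\Gamma$ of $\phi_0$ fits into exact sequences
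\begin{gather*}
0 \to G \times Z \to \pi_1(N) \to \Gamma \to 0,\\
0 \to (G/C) \times Z \to H_1(N,\integer) \to \Gamma \to 0.
\end{gather*}
\end{theorem}

\begin{corollary}\label{cor:harmonic}
Suppose that $N$ is compact and has no conjugate points, and let $Z$ be a subgroup of $Z(\pi_1(N))$. If $b_z$ is subharmonic or superharmonic for each $z \in Z$, then all five conditions in Theorem \ref{thm:linear} are satisfied.
\end{corollary}

\begin{theorem}\label{thm:convex}
In the setting of Corollary \ref{cor:harmonic}, suppose that $b_z$ is convex or concave for each $z \in Z$. Then:\\
(a) $\hat N$ is the Riemannian product of $\hat H$ and a Euclidean $\real^k$, and $Z$ acts by translations of the second factor;\\
(b) The $\real^k$-fibers project to a foliation of $N$ by flat, totally geodesic tori;\\
(c) The universal covering factors into Riemannian coverings
\[
\hat H \times \real^k \xrightarrow{\psi_1} N_1 \times \tor^k \xrightarrow{\phi_1} N,
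\]
with $N_1$ orientable and $\phi_1$ finite. For a suitable choice of origin in each $\real^k$-fiber, $\psi_1$ is a product map. The two maps carry $\real^k$-fibers onto $\tor^k$-fibers, and these onto the leaves in (b), by totally geodesic local isometries.
\end{theorem}

\noindent The metric on $N_1 \times \tor^k$ is the one pulled back from $N$; as in \cite{Dibble}, it need not be a product.

\section{Preliminaries}\label{sec:prelim}

From now on, $N$ is a closed connected manifold and $h$ is a $C^r$ metric with no conjugate points, where $r \geq 2$. Objects on $N$ and their lifts to $\hat N$ are given the same names, and $\pi_1(N)$ is identified with the deck group. The center is written additively, except that $z^m$ denotes an iterate of the map $z$.

By the Cartan--Hadamard argument, each $\exp_x : T_x\hat N \to \hat N$ is a diffeomorphism. Hence all geodesics of $\hat N$ minimize, and $\exp_x^{-1}(y)$ is a $C^{r-1}$ function of $(x,y)$. For $x \neq y$, the gradient of $d(\cdot,y)$ at $x$ is $-\exp_x^{-1}(y)/d(x,y)$.

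For $z \in Z(\pi_1(N))$, set
\[
\omega_z(x) = \exp_x^{-1}(zx).
\]
Since $z$ is central, this field is invariant under $\pi_1(N)$. It therefore descends to $N$, and its flow $\varphi_t^z$ on $\hat N$ is complete and commutes with $\pi_1(N)$. Fix $p \in \hat N$, write $\ell = |\omega_z(p)|$, and define the \textbf{central Busemann function}
\[
b_z(x) = \ell \lim_{t \to \infty} \big[ \ell t - d\big(x,\exp_p(t\omega_z(p))\big) \big].
\]
By the triangle inequality, the limit exists and $b_z$ is $\ell$-Lipschitz. For $z \neq 0$, its level sets are the \textbf{horospheres} of $z$.

The following facts are known (see \cite{Busemann}, \cite{CS}, \cite{Heber}, and \cite{IK}) and are quoted as background in \cite{Dibble}. A proof along the usual lines is included to keep the paper self-contained.

\begin{lemma}\label{lem:basic}
For each $z \in Z(\pi_1(N))$:\\
(a) $|\omega_z|$ is constant and $\varphi_t^z(x) = \exp_x(t\omega_z(x))$, so that $\varphi_1^z = z$;\\
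(b) $\nabla b_z = \omega_z$, so that $b_z$ is $C^r$ and depends on $p$ only through an additive constant;\\
(c) For $\alpha \in \pi_1(N)$, the number $B(\alpha,z) = b_z(\alpha x) - b_z(x)$ does not depend on $x$, and $B(\cdot,z) : \pi_1(N) \to \real$ is a homomorphism.
\end{lemma}

\begin{proof}
One may assume that $z \neq 0$. Let $\delta(x) = d(x,zx) = |\omega_z(x)|$ and $\gamma_x(t) = \exp_x(t\omega_z(x))$. Then
\[
\delta(x)\nabla\delta(x) = -\exp_x^{-1}(zx) - \exp_x^{-1}(z^{-1}x).
\]
At a critical point $x$ of $\delta$, the segments from $z^{-1}x$ to $x$ and from $x$ to $zx$ thus meet without a corner, which gives
\begin{equation}\label{eq:axis}
z\gamma_x(t) = \gamma_x(t+1) \quad \textrm{for all } t \in \real.
\end{equation}
As a function on $N$, $\delta$ attains its maximum, say at the image of $q \in \hat N$. By \eqref{eq:axis}, for any $x \in \hat N$ and $m \geq 1$,
\[
m\delta(q) = d(q,z^mq) \leq 2d(q,x) + m\delta(x).
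\]
Letting $m \to \infty$ shows that $\delta$ is constant. So \eqref{eq:axis} holds for every $x$, whence $\gamma_x'(t) = \omega_z(\gamma_x(t))$. This proves (a).

Applied at $p$, equation \eqref{eq:axis} gives $b_z(z^{\pm 1}x) = b_z(x) \pm \ell^2$. Since $b_z$ is $\ell$-Lipschitz,
\[
\ell^2 - \ell\, d(y,zx) \leq b_z(y) - b_z(x) \leq \ell\, d(y,z^{-1}x) - \ell^2.
\]
As functions of $y$, both bounds vanish at $x$ and have gradient $\omega_z(x)$ there. This proves (b).

Because $\alpha$ preserves $\nabla b_z$, the function $b_z \circ \alpha - b_z$ is constant. Writing $b_z(\alpha\beta x) - b_z(x)$ as the sum of its increments from $x$ to $\beta x$ and from $\beta x$ to $\alpha\beta x$ completes the proof of (c).
\end{proof}

\noindent In particular, the asymptotic norm $\|z\|_\infty = \lim_{m \to \infty} d(p,z^mp)/m$ equals $|\omega_z|$.

\section{Integration along the flow}\label{sec:formulas}

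Fix $z_0,z_1 \in Z(\pi_1(N))$, and abbreviate $\varphi_t = \varphi_t^{z_0}$ and $u = h(\omega_{z_0},\omega_{z_1})$. Let $J_t > 0$ be the Jacobian of $\varphi_t$ with respect to the Riemannian measure. Both $u$ and $J_t$ are functions on $N$. For $x \in \hat N$, define
\begin{align*}
F_{z_0z_1}(x) &= \int_0^1 (b_{z_1}\Delta b_{z_0})(\varphi_t x) \, dt,\\
\tilde F_{z_0z_1}(x) &= \int_0^1 (b_{z_1}\Delta b_{z_0})(\varphi_t x) \, J_t(x) \, dt.
\end{align*}
Since the flow has constant speed, $F_{z_0z_1}$ is the arclength average in \cite[(3.1)]{Dibble}.

Lemma \ref{lem:basic}(b) and Liouville's formula for the Jacobian of a flow give
\begin{equation}\label{eq:derivatives}
\partial_t(b_{z_1} \circ \varphi_t) = u \circ \varphi_t, \qquad \partial_t J_t = (\Delta b_{z_0} \circ \varphi_t)J_t.
\end{equation}
Moreover, $J_0 = J_1 = 1$, because $\varphi_1 = z_0$ is an isometry.

\begin{lemma}\label{lem:integrals}
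The functions $\tilde F_{z_0z_1}$ and $F_{z_0z_1}$ descend to $N$ and do not depend on $p$. One has
\begin{equation}\label{eq:weighted}
\int_N \tilde F_{z_0z_1} \, d\vol_N = B(z_0,z_1)\,\vol(N) - \int_N h(\omega_{z_0},\omega_{z_1}) \, d\vol_N
\end{equation}
and, when $z_0 = z_1 = z$,
\begin{equation}\label{eq:unweighted}
\int_N F_{zz} \, d\vol_N = \|z\|_\infty^2 \int_0^1 \int_N (J_t - 1 - \log J_t) \, d\vol_N \, dt.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:derivatives} and integration by parts in $t$,
\begin{align*}
\tilde F_{z_0z_1} &= \int_0^1 (b_{z_1} \circ \varphi_t)\, \partial_t J_t \, dt = B(z_0,z_1) - \int_0^1 (u \circ \varphi_t)J_t \, dt,\\
F_{z_0z_1} &= \int_0^1 (b_{z_1} \circ \varphi_t)\, \partial_t \log J_t \, dt = -\int_0^1 (u \circ \varphi_t)\log J_t \, dt.
\end{align*}
The expressions on the right are functions on $N$ that do not involve $p$. Integrate them over $N$. The first gives \eqref{eq:weighted}, by the change of variables $\int_N (u \circ \varphi_t)J_t \, d\vol_N = \int_N u \, d\vol_N$. The second gives \eqref{eq:unweighted}, since in that case $u = \|z\|_\infty^2$ and $\int_N (J_t - 1) \, d\vol_N = 0$.
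\end{proof}

\noindent For a volume-preserving flow, \eqref{eq:weighted} is the familiar computation of the asymptotic cycle \cite{Schwartzman} of a periodic flow.

\section{Proof of Theorems \ref{thm:linear} and \ref{thm:topological}}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By \eqref{eq:weighted}, (i$'$) is equivalent to (ii).

Assume (ii), and let $z = \sum_i m_iz_i$ and $\zeta = \omega_z - \sum_i m_i\omega_{z_i}$. For every $w \in Z$, Lemma \ref{lem:basic}(c) gives
\[
\frac{1}{\vol(N)} \int_N h(\zeta,\omega_w) \, d\vol_N = B(z,w) - \sum_i m_iB(z_i,w) = 0.
\]
But $\zeta$ is a linear combination of such fields $\omega_w$, so it is $L^2$-orthogonal to itself. Thus $\zeta = 0$, and (iv) holds.

Assume (iv). By Lemma \ref{lem:basic}(a), the function
\[
2u = 2h(\omega_{z_0},\omega_{z_1}) = |\omega_{z_0+z_1}|^2 - |\omega_{z_0}|^2 - |\omega_{z_1}|^2
\]
is constant. Integrating the first equation in \eqref{eq:derivatives} over $0 \leq t \leq 1$ gives $u = B(z_0,z_1)$, which is (iii). Integrating (iii) over $N$ gives (ii). The four conditions are therefore equivalent.

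Finally, $a - 1 - \log a \geq 0$ for $a > 0$, with equality only at $a = 1$. If (i) holds and $z \in Z$ is nontrivial, then \eqref{eq:unweighted} forces $J_t = 1$ for all $t \in [0,1]$, and $\Delta b_z = 0$ by \eqref{eq:derivatives}. Conversely, if $b_z$ is harmonic for all $z \in Z$, then $F_{z_0z_1}$ and $\tilde F_{z_0z_1}$ vanish identically for $z_0,z_1 \in Z$, so both (i) and (i$'$) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topological}]
By (iv), $z \mapsto \omega_z(p)$ is a homomorphism $Z \to T_p\hat N$. It is injective with discrete image, since $\exp_p(\omega_z(p)) = zp$. Hence $Z \cong \integer^k$ with $k \leq \dim N$, and any basis $w_1,\ldots,w_k$ of $Z$ gives linearly independent vectors $\omega_{w_i}(p)$. By (iii), the fields $\omega_{w_i}$ have the same Gram matrix $Q = [B(w_i,w_j)]$ at every point, and $Q$ is positive definite. For $m \in \integer^k$, write $z(m) = \sum_i m_iw_i$. Then $\|z(m)\|_\infty^2 = m^TQm$, which proves (a).

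Add constants to the $b_{w_i}$ so that they vanish on the given $H_i$. Then $b = (b_{w_1},\ldots,b_{w_k})$ is a submersion and $\hat H = b^{-1}(0)$. For $s \in \real^k$, set
\[
\Phi_s = \varphi_{s_k}^{w_k} \circ \cdots \circ \varphi_{s_1}^{w_1}.
\]
By \eqref{eq:derivatives}, and because each of these flows commutes with $\pi_1(N)$,
\begin{equation}\label{eq:Phi}
b \circ \Phi_s = b + Qs, \qquad \Phi_s \circ \alpha = \alpha \circ \Phi_s, \qquad \Phi_{s+m} = z(m) \circ \Phi_s
\end{equation}
for all $\alpha \in \pi_1(N)$ and $m \in \integer^k$. As in \cite{Dibble}, define $\Psi : \hat H \times \real^k \to \hat N$ by $\Psi(y,s) = \Phi_s(y)$. The first identity in \eqref{eq:Phi} shows that $\Psi$ has the inverse
\[
x \mapsto \big(\Phi_s^{-1}(x),s\big), \quad \textrm{where } s = Q^{-1}b(x).
\]
So $\Psi$ is a $C^{r-1}$ diffeomorphism, and $\hat H$ is a retract of the contractible space $\hat N$. This proves (b) and (c).

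Following \cite{OSullivan} and \cite{Dibble}, let $G$ consist of the orientation-preserving $\alpha \in \pi_1(N)$ with $B(\alpha,w_i) = 0$ for all $i$. As the kernel of a homomorphism to the Abelian group $\real^k \times \{\pm 1\}$, it is normal and contains $C$. It meets $Z$ trivially, since $Q$ is invertible. It preserves $\hat H$ and the normal frame $\omega_{w_1},\ldots,\omega_{w_k}$, so $N_0 = \hat H/G$ is an orientable manifold with fundamental group $G$. By \eqref{eq:Phi},
\[
\Psi(\alpha y,s+m) = \alpha\, z(m)\, \Psi(y,s) \quad \textrm{for all } \alpha \in G \textrm{ and } m \in \integer^k.
\]
Thus $\Psi$ identifies $\hat N \to \hat N/(G \times Z)$ with the product covering $\hat H \times \real^k \to N_0 \times \tor^k$. The subgroup $G \times Z$ is normal, so $N_0 \times \tor^k \to N$ is a normal covering with deck group $\Gamma = \pi_1(N)/(G \times Z)$. This is the first exact sequence in (d), and dividing its first two terms by $C$ gives the second.
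\end{proof}

\section{Proof of Corollary \ref{cor:harmonic} and Theorem \ref{thm:convex}}

The function $\Delta b_z = \mathrm{div}\,\omega_z$ descends to $N$, where its integral is zero by the divergence theorem. If it does not change sign, it vanishes. Corollary \ref{cor:harmonic} now follows from Theorem \ref{thm:linear}.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
For $z \in Z$, the Hessian of $b_z$ is semidefinite and, as just shown, traceless. It is therefore zero, and $\omega_z$ is parallel. Parallel fields are Killing and commute with each other, so $\Phi$ is an isometric action of $\real^k$. Its orbits are orthogonal to the level sets of $b$ and carry the constant metric $Q$. Hence $\Psi$ is an isometry from the Riemannian product $\hat H \times (\real^k,Q)$, and $z(m)$ acts as translation by $m$. This is (a). The induced action on $N$ has discrete stabilizers that contain $\integer^k$, so its orbits are tori and form a foliation. This is (b).

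Part (c) uses the averaging argument known from the theory of homologically injective torus actions (cf. \cite{CR}). The homomorphism $\tau(\alpha) = Q^{-1}(b \circ \alpha - b)$ from $\pi_1(N)$ to $\real^k$ sends $z(m)$ to $m$. In the coordinates given by $\Psi$,
\[
\alpha(y,s) = \big(\bar\alpha y, s + \tau(\alpha)\big), \quad \textrm{where } \bar\alpha = \Phi_{-\tau(\alpha)} \circ \alpha|_{\hat H}.
\]
Compose $\tau$ with a $\rational$-linear projection $\real^k \to \rational^k$ to obtain a homomorphism $\sigma : \pi_1(N) \to \rational^k$ with $\sigma(z(m)) = m$. Since $\pi_1(N)$ is finitely generated, the orientation-preserving elements of $\sigma^{-1}(\integer^k)$ form a subgroup $P$ of finite index. It contains $Z$, whose elements are time-one maps of flows. Hence $P = K \times Z$, where $K = P \cap \ker\sigma$.

Choose a compactly supported smooth function $\chi$ on $\hat N$ whose translates under $\pi_1(N)$ sum to one, and set
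\[
f_0(x) = \sum_{\alpha \in \pi_1(N)} \chi(\alpha^{-1}x)\,\sigma(\alpha), \qquad f(x) = \int_{[0,1]^k} \big[ f_0(\Phi_sx) - s \big] \, ds.
\]
Then $f_0 \circ \alpha = f_0 + \sigma(\alpha)$, so the integrand is $\integer^k$-periodic in $s$. It follows that
\[
f \circ \alpha = f + \sigma(\alpha), \qquad f \circ \Phi_s = f + s.
\]
Replace the coordinate $s$ by $s' = f(\Psi(y,s)) = s + f(y)$, which changes the origin of each fiber. The deck group now acts by $\alpha(y,s') = (\bar\alpha y,s' + \sigma(\alpha))$. Thus $Z$ acts only on the second factor, by integer translations, and $K$ acts only on the first. The action of $K$ on $\hat H$ is free, properly discontinuous, and orientation preserving, because its action on $\hat N$ is. Therefore $\hat N/P = N_1 \times \tor^k$ for the orientable manifold $N_1 = \hat H/K$. The assertion about fibers follows from (a) and (b).
\end{proof}

\section{The unweighted condition and a question}\label{sec:additional}

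Theorem 3.3 of \cite{Dibble} is equation \eqref{eq:weighted} with $F$ in place of $\tilde F$. Its proof relies on the last equality in \cite[(3.2)]{Dibble}. There a function is integrated by arclength along the flow lines that leave a piece $S$ of a horosphere, the result is integrated over $S$, and this is equated with the volume integral over the region swept out by $S$. However, the volume element of that region is
\[
\|z_0\|_\infty J_t \, dt \, d\vol_S,
\]
while the iterated integral uses $\|z_0\|_\infty \, dt \, d\vol_S$. The missing factor is the weight in $\tilde F$.

The discrepancy does not cancel in the remaining integration. For example, give $\real^2/\integer^2$ the metric $dx^2 + a(x)^2dy^2$, where $a$ is smooth, positive, and nonconstant, and let $z$ be the unit translation in $x$. This metric has conjugate points, but the conclusions of Lemma \ref{lem:basic} hold for $z$, with $\omega_z = \partial_x$ and $b_z = x$, and the calculation in \cite{Dibble} can be repeated for $z_0 = z_1 = z$. Since $B(z,z) = h(\omega_z,\omega_z) = 1$, it predicts that $F_{zz}$ has integral zero. In fact $J_t = a(x+t)/a(x)$, and the integral is positive by \eqref{eq:unweighted}.

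In the absence of conjugate points, the content of the unweighted implication can be identified exactly.

\begin{proposition}
For a compact $N$ with no conjugate points, these statements are equivalent:\\
(a) In Theorem \ref{thm:linear}, (iv) implies (i) for every subgroup $Z$ of $Z(\pi_1(N))$;\\
(b) Every central Busemann function on $\hat N$ is harmonic.\\
They imply that the whole center satisfies (i)--(iv) and has a Riemannian asymptotic norm. If $N$ is a torus, they imply that $h$ is flat.
\end{proposition}

\begin{proof}
Lemma \ref{lem:basic}(a) gives $\omega_{mz} = m\omega_z$, so every cyclic subgroup of the center satisfies (iv). Under (a) it then satisfies (i), and (b) follows from Theorem \ref{thm:linear}. By the same theorem, (b) implies (i)--(iv) for every $Z$, and in particular (a). The claim about the norm is Theorem \ref{thm:topological}(a). If $N$ is a torus and $Z = \pi_1(N)$, then $k = \dim N$, and $b$ is a coordinate system in which the inverse of the metric is the constant matrix $Q$.
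\end{proof}

\noindent Whether the asymptotic norm of the center is always Riemannian is raised as an open problem in \cite[Section 6]{Dibble}. Restoring the printed form of his Theorem 1.1 would solve that problem, and amounts to answering the following affirmatively.

\begin{question}
If $N$ is compact and has no conjugate points, must every central Busemann function on $\hat N$ be harmonic?
\end{question}

\noindent The answer is yes for tori, by \cite{BI}. It is also yes when there are no focal points, since Busemann functions with the sign convention used here are then concave \cite{Eschenburg}.

\end{document}
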